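\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hsum}{\widehat{\bigoplus}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

\newtheorem{theorem}{Theorem}[section]
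\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Finiteness in the crystalline cohomology of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the crystalline cohomology of a projective local complete intersection is finitely generated modulo the $p$-adic closure of its torsion, and that the quotient is a lattice in rigid cohomology. Nothing is assumed about $p$ or the singular locus. For isolated hypersurface singularities with an embedded resolution, we also show that the torsion has bounded exponent exactly when there are no tame vanishing cycles.
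\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $W=W(k)$. The groups $H^i_\crys(X/W)$ are finitely generated when $X$ is smooth and proper, but a single singular point can destroy this. Berthelot and Ogus found torsion in $H^0_\crys$ of a fat point \cite[Appendix]{BO}, and Bhatt showed that a projective variety with one ordinary double point has infinitely generated crystalline cohomology when $p$ is odd \cite{BhTorsion}. He left open whether such calculations are pathologies or signs of some structure.

The usual response has been to change the theory. Rigid cohomology is finite dimensional for all varieties \cite{Berthelot,Kedlaya}, and integral theories have been constructed by changing the topology \cite{ESS,MRS}. We show that, for local complete intersections (lci), the original groups already contain the right answer. For a $W$-module $H$, write $H_\tor$ for the torsion and $\overline{H_\tor}=\bigcap_r(H_\tor+p^rH)$ for its closure.

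\begin{thmA}
Let $X$ be a projective lci $k$-scheme, and let $H=H^i_\crys(X/W)$. Then:
\begin{enumerate}
\item $H/\overline{H_\tor}$ is a finite free $W$-module, and the natural map $H^i_\rig(X)\to (H/\overline{H_\tor})[1/p]$ is an isomorphism.
\item $H[1/p]=H^i_\rig(X)\oplus\overline{H_\tor}[1/p]$, and the two summands are the image and the kernel of Frobenius.
\item $H[1/p]$ is finite dimensional if and only if $H_\tor$ is killed by a power of $p$. In that case $H[1/p]=H^i_\rig(X)$.
\end{enumerate}
\end{thmA}

In particular, $\Hom_W(H^i_\crys(X/W),W)$ is finite free, and its rank is the $i^{\mathrm{th}}$ rigid Betti number. The scheme $X$ may be non-reduced, and its singular locus may have any dimension. We know of no earlier finiteness theorem of this kind for singular varieties.

The closure cannot be omitted, and the next result identifies the obstruction. For a hypersurface singularity $\{f=0\}$, the {\em tame vanishing cycles} are the invariants of wild inertia in the $\ell$-adic vanishing cycles of $f$, where $\ell\neq p$.

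\begin{thmB}
Let $X$ be a projective $k$-scheme of pure dimension $N-1\geq 1$ with isolated hypersurface singularities, each of which has an embedded resolution (Definition \ref{def:res}; this is automatic if $\dim X\leq 2$). The following are equivalent:
\begin{enumerate}
\item The torsion in $H^*_\crys(X/W)$ is killed by a power of $p$.
\item $H^N_\crys(X/W)[1/p]$ is finite dimensional.
\item The tame vanishing cycles are zero at every singular point.
\end{enumerate}
\end{thmB}

Thus the rational crystalline cohomology of a nodal cubic is infinite dimensional, while that of a cuspidal cubic is finite dimensional exactly when $p\leq 3$. Theorem A does not use resolution of singularities. Principalisation in characteristic $p$ has recently been announced (see the account in the introduction of \cite{CMI}); we have not examined that work, and keep embedded resolution as a hypothesis in Theorem B.

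The difficulty in Theorem A is that ``the torsion is dense'' is not preserved by exact triangles. For example, $W[1/p]/W$ is the cokernel of an injection between direct sums of cyclic torsion modules, and its derived completion is $W[1]$. So local calculations cannot be glued, and a filtration with torsion graded pieces proves nothing. We need a global {\em splitting}. We first realise the cohomology of $X$, up to isogeny, as a direct summand of that of a non-reduced normal crossings divisor. There we filter by rational orders of vanishing, as Steenbrink does over the complex numbers \cite{Steenbrink}, and use Frobenius to split the filtration with bounded denominators. The last step applies Dwork's trick, in the form developed in \cite{BO,HK,Beilinson}, to the Rees module of the filtration. For Theorem B we compute the lengths of the summands, and recognise A'Campo's formula.

\subsection*{Organisation of this note}
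In \S\ref{sec:review} we collect the algebra and the facts on crystalline cohomology that we use. The reduction to normal crossings is in \S\ref{sec:lci}. The splitting and Theorem A are proved in \S\ref{ss:snc}, and Theorem B in \S\ref{ss:isolated}, which ends with examples and a question.

\subsection*{Notation}
Schemes over $k$ are separated and of finite type. We write $\K(X)=\R\Gamma_\crys(X/W)$, and $\K(X,Z)$ for the fibre of $\K(X)\to\K(Z)$. Frobenius is $\varphi$, and $v$ is the $p$-adic valuation. Tensor products of complexes are derived. A hat denotes derived $p$-completion, taken degree by degree for graded objects, and ``complete'' means derived $p$-complete. An {\em isogeny} is a map with a two-sided inverse up to a power of $p$. For bounded complexes, it is equivalent that one power of $p$ kills the cohomology of the cone. We abbreviate ``strict normal crossings'' to snc.

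\section{Review of crystalline cohomology}\label{sec:review}

\subsection{Complete modules and Frobenius}

Recall that complete modules are stable under kernels, cokernels and images.

\begin{lemma}\label{lem:complete}
Let $H$ be a complete $W$-module.
\begin{enumerate}
\item $H$ has no non-zero divisible submodule.
\item If $H[1/p]$ is finite dimensional, then $H_\tor$ is killed by a power of $p$ and $H/H_\tor$ is finite free. In particular, a map of complete modules which is bijective after inverting $p$ is an isogeny.
\item If $H_\tor$ is killed by a power of $p$, then $\overline{H_\tor}=H_\tor$.
\item If each complex $A_\beta$ is killed by some power of $p$, then $H^i(\hsum A_\beta)=\hsum H^i(A_\beta)$, and the torsion is dense in this module.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\Hom(W[1/p],H)=0$. For (2), choose a finite free $H'\subset H$ with $H/H'$ torsion. A complete torsion module is killed by a power of $p$ \cite{BhBounded}, and the claim follows. In (3), $\overline{H_\tor}/H_\tor$ is a divisible submodule of the complete module $H/H_\tor$. For (4), the Tate module of $\bigoplus H^i(A_\beta)$ vanishes for every $i$, and completion does not change the quotient by $p^r$.
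\end{proof}

\begin{definition}
Let $H$ be a complete module with a Frobenius-semilinear endomorphism $\varphi$, and set $H^\nil=\ker\varphi$. We call $H$ {\em admissible} if $\varphi$ is bijective on $\varphi(H[1/p])$, and {\em good} if in addition $H^\nil\subset\overline{H_\tor}$. An lci scheme is {\em good} if all its crystalline cohomology groups are.
\end{definition}

For admissible $H$ we have $H[1/p]=\varphi(H[1/p])\oplus H^\nil[1/p]$. Hence $H\mapsto H^\nil[1/p]$ preserves exact sequences of admissible modules. Since $H/\overline{H_\tor}$ is torsion free, goodness passes from $H'$ to $H$ whenever there are maps $H\to H'\to H$ which commute with $\varphi$ after inverting $p$ and whose composite is a non-zero scalar. Goodness is also unchanged if $\varphi$ is multiplied by a power of $p$.

We now give the version of Dwork's trick that we need. Let $S=W[s]$ with $\deg s=1$, and let $\sigma:S\to S$ be the Frobenius lift with $\sigma(s)=s^p$. For a graded $S$-complex $C$, we grade $\sigma^*C=C\otimes_{S,\sigma}S$ so that $C_m\otimes 1$ has degree $pm$. The same convention applies to graded $W$-complexes. No finiteness is assumed below.

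\begin{lemma}\label{lem:dwork}
Let $S\subset R\subset S[1/p]$ be a graded ring with $\sigma(R)\subset R$ and $s^b\in pR$ for some $b\geq 1$. Let $C$ be a bounded complex of graded $S$-modules with an isogeny $\Phi:\sigma^*C\to C$, and set $\overline C=C\otimes_S S/s$. Then there is a graded $R$-linear isogeny
\[ h:\overline C\hotimes_W R\to C\hotimes_S R \]
whose reduction modulo $s$ is multiplication by a power of $p$ on $\overline C\hotimes_W R/s$.
\end{lemma}

\begin{proof}
Choose $\Psi$ with $\Phi\Psi=p^c$ and $\Psi\Phi=p^c$. Let $\Phi_j:\sigma^{j*}C\to C$ and $\Psi_j$ be the iterates, and let $\overline\Psi_j$ be the reduction of $\Psi_j$ modulo $s$. With $N_j=\lfloor (p^j-1)/b\rfloor$ we have $\sigma^j(sR)\subset p^{N_j}sR$.

We first lift a multiple of the natural map $\iota:\overline C\to C\hotimes_S R/s$ to $C\hotimes_S R$. The obstruction is a class $o$ in the complete module $G=\Hom(\overline C,(C\hotimes_S sR)[1])$ of graded $W$-linear maps. Define an additive endomorphism of $G$ by
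\[ \Theta(u)=(\Phi_j\otimes p^{-N_j}\sigma^j)\circ\sigma^{j*}(u)\circ\overline\Psi_j. \]
Frobenius acts on the triangle obtained from $sR\to R\to R/s$, compatibly with $\iota$. Hence $p^{cj}o=p^{N_j}\Theta(o)$. Take $j$ with $N_j>cj$. The map $1-p^{N_j-cj}\Theta$ is the identity on $G/p$ and on $G[p]$, so it is bijective. Thus $p^ao=0$ for $a=cj$. Extending a lift of $p^a\iota$ linearly gives $h_0:\overline C\hotimes_W R\to C\hotimes_S R$ with reduction $p^a$.

Now take a new $j$ with $N_j>2a$, and let $h_j$ be the base change of $h_0$ along $\sigma^j:R\to R$. The composites of $\sigma^j$ with $R\to R/s$ and with $R\to R/p^{N_j}$ both kill $s$. So $h_j$ becomes $p^a$ times the canonical isomorphism after either reduction. If $H$ is a graded piece of a cohomology group of the cone of $h_j$, it follows that $p^{2a}$ kills $H/p^{N_j}$. Then $p^{2a}H$ is divisible, hence zero. So $h_j$ is an isogeny, and we take $h=\Phi_j\circ h_j\circ\overline\Psi_j$.
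\end{proof}

\subsection{Crystalline and rigid cohomology}

We use the following known results.

\begin{theorem}\label{thm:known}
Let $X$ be an lci $k$-scheme.
\begin{enumerate}
\item $\K(X)$ is bounded and complete. The complex $\K(X)\otimes_W k=\R\Gamma_\crys(X/k)$ has a functorial increasing exhaustive filtration whose graded pieces are the Frobenius twists of $\R\Gamma(X,\wedge^jL_{X/k})[-j]$, $j\geq 0$.
\item If $P\to X$ is the projectivisation of a bundle of rank $c$, then $\K(P)$ is free over $\K(X)$ on $1,\xi,\dots,\xi^{c-1}$, where $\xi=c_1(\calO(1))$. One has $\varphi(\xi)=p\xi$.
\item If $X'$ is the blowup of a regular closed immersion $Z\subset X$, with exceptional divisor $Z'$, then $\K(X,Z)\simeq\K(X',Z')$.
\item If $X$ is smooth, then $\varphi$ is an isogeny of $\K(X)$.
\end{enumerate}
\end{theorem}

For (1), see \cite{BhDerived} and \cite[\S\S1--2]{BhTorsion}. By (1), the isomorphisms in (2) and (3) follow from their analogues for $\wedge^jL$, for which see \cite[\S9.1, \S9.4]{BL}. Part (4) is \cite[Theorem 1.3]{BO}. The next lemma is also in essence known (compare \cite{Ogus}).

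\begin{lemma}\label{lem:rigid}
Let $X$ be a projective lci scheme all of whose groups $H^i_\crys(X/W)$ are admissible. Then $H^i_\rig(X)$ maps isomorphically onto $\varphi(H^i_\crys(X/W)[1/p])$.
\end{lemma}

\begin{proof}
Embed $X$ in $\P^n_k$ with ideal $I$, and let $X_j$ be defined by $I^{[p^j]}$. On an affine open $\mathrm{Spf}(A)$ of $\widehat\P^n_W$, lift a regular sequence generating $I$ to $f_1,\dots,f_c$. Let $D_j$ be the completed divided power envelope of $X_j$, and let $B_j=A[f_1^{p^j}/p,\dots,f_c^{p^j}/p]^\wedge$. There are canonical maps $B_{j+1}\to D_j\to B_j$, and the $B_j[1/p]$ define closed tubes exhausting the open tube of $X$. Hence $\R\Gamma_\rig(X)=\R\lim_j\K(X_j)[1/p]$.

Rigid cohomology is finite dimensional \cite{Kedlaya}. Frobenius is injective on it, being induced by a finite flat endomorphism of the tube, and so is bijective. The Frobenius of $X_{j+1}$ factors through $X_j$, so $\K(X_{j+1})[1/p]\to\K(X_j)[1/p]$ becomes an isomorphism after taking the inverse limit along $\varphi$. Exchanging limits gives $\R\Gamma_\rig(X)=\R\lim_\varphi\K(X)[1/p]$. By admissibility, the tower $(H^i_\crys(X/W)[1/p],\varphi)$ is the sum of a tower of isomorphisms and a tower of zero maps.
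\end{proof}

\section{From local complete intersections to divisors}\label{sec:lci}

A projective lci scheme is rarely a complete intersection in projective space. It is always one in some smooth variety.

\begin{lemma}\label{lem:zerolocus}
A connected projective lci scheme $X$ is the zero scheme of a regular section of a vector bundle on a smooth quasi-projective variety.
\end{lemma}

\begin{proof}
This is clear if $n=\dim X$ is zero. Otherwise choose an embedding $X\subset\P^l$ and a finite map $X\to\P^n$. The latter is flat with lci fibres, so it defines a map $g:\P^n\to\calH$ to the open subscheme of a Hilbert scheme of points of $\P^l$ which parametrises lci subschemes. Both $\calH$ and the universal family $\calZ\to\calH$ are smooth over $k$. Indeed, a finite flat lci subscheme over an Artin ring can be lifted by lifting its local equations, and the lifts can be chosen to vanish on a lift of a given section.

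Choose $m>0$ such that $g^*T_\calH(m)$ is generated by global sections $u_1,\dots,u_r$ and $H^1(\P^n,g^*T_\calH(jm))=0$ for all $j\geq 1$. Let $T$ be the total space of $\calO(-m)^r$ on $\P^n$. The $u_i$ extend $g$ to the first-order neighbourhood of the zero section, in such a way that the normal bundle surjects onto $g^*T_\calH$. The obstructions to extending further lie in sums of the groups $H^1(g^*T_\calH(jm))$. So $g$ extends to the formal completion of $T$.

Writing $\calO(-m)^r$ as a subbundle of $\calO^b$ gives a projective map $T\to\A^b$ whose fibre over $0$ is the zero section. By Grothendieck's existence theorem, our formal map to the Hilbert scheme is algebraic over $\widehat\calO_{\A^b,0}$. By Artin approximation \cite{Artin}, it agrees to first order with a map defined over an \'etale neighbourhood of $0$. That map is smooth along the zero section. After shrinking, we obtain a quasi-projective $T'$, \'etale over $T$, in which the preimage of the zero section is $\P^n$, together with a smooth map $T'\to\calH$ extending $g$.

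The scheme $M=T'\times_\calH\calZ$ is smooth over $\calZ$ and finite flat over $T'$. The tautological section of $\calO(-m)^r$ pulls back to a regular section on $M$ with zero scheme $X$.
\end{proof}

Next we need transfers. The construction of Gysin maps below is of the kind introduced by L.~Tang; compare \cite{AHI}.

\begin{lemma}\label{lem:transfer}
Let $M$ be a smooth connected quasi-projective variety. Let $\pi:Y\to M$ be projective, with $Y$ lci of pure dimension $\dim M$, and finite \'etale of degree $\delta>0$ over a dense open set. Let $X$ be either $M$, or an effective divisor on $M$ whose preimage is a Cartier divisor. Then there is a map $\pi_*:\K(\pi^{-1}X)\to\K(X)$ with $\pi_*\pi^*=\delta$, which commutes with $\varphi$ after inverting $p$.
\end{lemma}

\begin{proof}
Let $i:Z\to T$ be a regular closed immersion of lci schemes, of codimension $c\geq 1$ and with normal bundle $\calN$. Let $B$ be the blowup of $T\times\P^1$ along $Z\times 0$, and let $T'\subset B$ be the strict transform of $T\times 0$. Theorem \ref{thm:known} (3), applied to $B$ and $T'$, gives an exact triangle of $\K(T)$-modules
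\[ \K(T)\otimes_W\K(\P^1,0)\to\K(B,T')\to\K(\P(\calN\oplus\calO),\P(\calN)). \]
The last term is $\K(Z)[-2c]$, generated by the Thom class, on which $\varphi$ acts by $p^c$. Restriction to $T\times 1$ maps the middle term to $\K(T)$. On the first term, this restriction is induced by a map $\K(\P^1,0)=W[-2]\to W$. That map has a nullhomotopy, unique up to homotopy, and we fix one. We obtain a $\K(T)$-linear map $i_*:\K(Z)[-2c]\to\K(T)$. By construction it commutes with Tor-independent base change and satisfies $\varphi i_*=p^ci_*\varphi$. If $Z$ and $T$ are smooth and proper, then $i_*(1)=[Z]$: the class of the strict transform of $Z\times\P^1$ restricts to zero on $T'$, to the Thom class on $\P(\calN\oplus\calO)$, and to $[Z]$ on $T\times 1$.

Now embed $Y$ in $M\times\P^c$. Define $\pi_*$ by applying $i_*$ for $\pi^{-1}X\subset X\times\P^c$ and taking the coefficient of $\xi^c$. By linearity, $\pi_*\pi^*$ is multiplication by $\pi_*(1)$. By base change, this element comes from $H^0_\crys(M/W)=W$, and can be computed over a general closed point of $M$. There it is the degree of $\delta$ points of $\P^c$.
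\end{proof}

\begin{corollary}\label{cor:reduction}
Suppose that every effective divisor with snc support on a smooth quasi-projective variety is good. Then so is the zero scheme $X$ of any regular section of a vector bundle $V$ on a smooth quasi-projective variety $M$. In particular, every projective lci scheme is good.
\end{corollary}

\begin{proof}
We may assume $M$ connected, and we use induction on the rank $c$ of $V$. The case $c=0$ is Theorem \ref{thm:known} (4). If $c=1$, then \cite[Theorem 4.1]{deJong} gives a generically \'etale projective alteration $\pi:Y\to M$ with $Y$ smooth and $\pi^{-1}X$ supported on an snc divisor. So $X$ is good by Lemma \ref{lem:transfer}.

If $c\geq 2$, let $X'$ be the blowup of $M$ along $X$. It is the zero scheme of a regular section of $V/\calO(-1)$ on the bundle of lines in $V$, so it is good by induction. Theorem \ref{thm:known} gives an exact triangle
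\[ \K(M)\to\K(X')\to\bigoplus_{j=1}^{c-1}\K(X)\,\xi^j \]
compatible with $\varphi$. Lemma \ref{lem:transfer} for $X'\to M$ splits it up to isogeny, compatibly with $\varphi$. Hence $X$ is good. The last assertion follows from Lemma \ref{lem:zerolocus}.
\end{proof}

\section{Calculations}

\subsection{Normal crossings divisors}\label{ss:snc}

Let $Y$ be smooth and quasi-projective, let $E=\sum_{i=1}^rE_i$ be an snc divisor, and let $X=\sum a_iE_i$ with all $a_i\geq 1$. Let $e$ be a common multiple of the $a_i$. We also fix a sum $E'$ of some of the components of $E$. Only $E'=0$ is needed for Theorem A.

\begin{construction}\label{cons:embedding}
Choose a closed embedding of $Y$ in a smooth formal $W$-scheme $P$ with a relative snc divisor $\widetilde E=\sum\widetilde E_i$ and a Frobenius lift $\varphi$, such that $\widetilde E_i\cap Y=E_i$ and $\varphi^*\widetilde E_i=p\widetilde E_i$. To find one, embed $Y$ in a product of projective spaces to which all the $\calO(E_i)$ extend, and then, by their canonical sections, in the total space of the sum of these line bundles. This is a smooth toric variety, and we take an open part of its standard lift.

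Let $\calA$ be the completed divided power envelope of $Y$ in $P$. Locally it is a completed divided power polynomial algebra over a lift of $(Y,E)$. For $D=\sum d_iE_i$, put
\[ \Omega_{\log}(-D)=\calA\otimes\Omega^*_P(\log\widetilde E)(-\textstyle\sum d_i\widetilde E_i),\qquad \Omega'=\calA\otimes\Omega^*_P(\log\widetilde E')(-\widetilde E'). \]
The first complex computes the log crystalline cohomology of the crystal $\calO(-D)$. So it can be replaced locally, together with its Frobenius, by the corresponding complex on a lift of $(Y,E)$ \cite[\S6]{Kato}. We have $\Omega_{\log}(-E)\subset\Omega'\subset\Omega_{\log}$. With $f$ a local equation of $\sum a_i\widetilde E_i$, set
\[ \calK=\sum_{n\geq 0}\frac{f^n}{n!}\,\Omega'\subset\Omega_{\log}[1/p],\qquad \K_{E'}(X)=\R\Gamma(Y,\calK)^\wedge. \]
Write $\calA\langle t\rangle$ for the uncompleted divided power algebra. The ring $\calA\langle t\rangle/(t-f)$ is $p$-torsion free, since $t-f$ is a non-zero divisor modulo $p$. It therefore equals $\sum\calA f^n/n!$. Its completion is the divided power envelope of $X$ in $P$, so $\K_0(X)=\K(X)$.
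\end{construction}

\begin{lemma}\label{lem:local}
Let $D=\sum d_iE_i$ and $D'=\sum d_i'E_i$.
\begin{enumerate}
\item If $d_i\neq 0$, then $\big(\Omega_{\log}(-D)/\Omega_{\log}(-D-E_i)\big)[1]$ computes the log crystalline cohomology over $W/d_i$ of an invertible crystal on $(E_i,(E-E_i)|_{E_i})$, with underlying bundle $\calO(-D)|_{E_i}$. In particular, it is killed by $d_i$.
\item If $pd_i-p<d_i'\leq pd_i$ for all $i$, then $p^{\dim Y}$ kills the cohomology sheaves of the cone of $\varphi:\Omega_{\log}(-D)\to\Omega_{\log}(-D')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho$ be the residue along $\widetilde E_i$ on the quotient complex, that is, contraction with $x_i\partial/\partial x_i$. It satisfies $d\rho+\rho d=d_i$. Its kernel and its image both equal the module $Z$ of log forms on the envelope of $E_i$ in $\widetilde E_i$, twisted by $\calO(-D)$. Hence $Z/d_i$ is a complex, namely the de Rham complex of the stated crystal, and $\rho$ gives a surjection onto $(Z/d_i)[-1]$. The kernel of this surjection is contracted by $\rho/d_i$.

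(2) Work on a local lift with coordinates $x_i$, each of which is a unit or defines a component of $E$, and take $\varphi(x_i)=x_i^p$. Put $d_i=d_i'=0$ for the units. The target is the direct sum of the subcomplexes
\[ x^{pd+w}\,\varphi(\calO)\otimes\wedge^*\langle d\log x_i\rangle,\qquad d_i'-pd_i\leq w_i<d_i'-pd_i+p. \]
By hypothesis, $w=0$ occurs. For $w\neq 0$, the differential modulo $p$ is multiplication by the non-zero constant form $\sum w_i\,d\log x_i$, so the summand is acyclic. The source embeds in the summand $w=0$, with cokernel killed by $p^q$ in degree $q$.
\end{proof}

\begin{construction}\label{cons:rees}
For $\beta\in\frac1e\Z$, put $\calF^\beta=\Omega_{\log}(-\lceil\beta X\rceil)$ and $\gr^\beta=\calF^\beta/\calF^{\beta+1/e}$. The divisor $\lceil(\beta+1/e)X\rceil-\lceil\beta X\rceil$ is the sum of the $E_i$ with $a_i\beta\in\Z$. So Lemma \ref{lem:local} (1) shows that
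\begin{equation}\label{eq:exponent}
\R\Gamma(Y,\gr^{m/e})\ \text{ is killed by }m^r\text{ for }m\geq 1.
\end{equation}
Let $\calC$ be the complex of graded $S$-modules with $\calC_m=\calF^{-m/e}$, on which $s$ acts by the inclusions. Its terms are $S$-flat, because $s$ is injective and the $\calF^\beta$ and $\gr^\beta$ are $p$-torsion free. Hence, for a graded $S$-submodule $\Lambda=\bigoplus\lambda_mWs^m$ of $S[1/p]$,
\[ \Omega(\Lambda):=(\calC\otimes_S\Lambda)_0=\sum_m\lambda_m\calF^{m/e}\subset\Omega_{\log}[1/p]. \]
We use the two rings
\[ R=\bigoplus_{m\geq 0}W\frac{s^m}{\lfloor m/e\rfloor!},\qquad R'=\bigoplus_{m\geq 0}W\frac{s^m}{\lfloor m/pe\rfloor!}. \]
We have $\sigma(R)\subset R'\subset R$, and the ideal $R'_+$ of elements of positive degree lies in $sR$. Since $\calF^{n+1/e}=f^n\Omega_{\log}(-E)$ for $n\in\Z$,
\[ \Omega(sR)\subset\calK\subset\Omega(R),\qquad \Omega(R)/\Omega(sR)=\bigoplus_{n\in\Z_{\geq 0}}\gr^n/n\,\gr^n. \]
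The subcomplex $\calK/\Omega(sR)$ of this direct sum is $\bigoplus_n\calG^n/n\,\gr^n$, where
\[ \calG^n=(f^n\Omega'+n\calF^n)/\calF^{n+1/e}\subset\gr^n. \]
Set $\calG^\beta=\gr^\beta$ for $\beta\notin\Z$, and $G^\beta=\R\Gamma(Y,\calG^\beta)$. By \eqref{eq:exponent}, each $G^\beta$ with $\beta>0$ is killed by a power of $p$.
\end{construction}

\begin{proposition}\label{prop:split}
\mbox{}
\begin{enumerate}
\item There is an isogeny $\hsum_{\beta\geq 0}G^\beta\to\K_{E'}(X)$. Up to a power of $p$, it identifies the boundary map
\[ \hsum_n\R\Gamma(Y,\gr^n/\calG^n)=\R\Gamma(Y,\Omega(R)/\calK)^\wedge\to\K_{E'}(X)[1] \]
with the sum of the boundary maps $\R\Gamma(Y,\gr^n/\calG^n)\to G^n[1]$.
\item Each $H^i(\K_{E'}(X))$ is good, and $H^i(\K_{E'}(X))^\nil$ corresponds under this isogeny to $\hsum_{\beta>0}H^i(G^\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $C=\R\Gamma(Y,\calC)$. Frobenius defines a map $\Phi:\sigma^*C\to C$. Its graded pieces come from $\varphi:\calF^\beta\to\calF^{\beta'}$, where $\beta'=p\beta-j/e$ and $0\leq j<p$. Put $d_i=\lceil a_i\beta\rceil$. The numbers $d_i-1<a_i\beta$ are both multiples of $a_i/e$, so
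\[ p(d_i-1)\leq p(a_i\beta-a_i/e)<a_i\beta'\leq pd_i. \]
Thus Lemma \ref{lem:local} (2) applies in every degree, with a uniform bound, and $\Phi$ is an isogeny.

Apply Lemma \ref{lem:dwork} to $R'$, tensor with a graded $R'$-module $\Lambda$, and take degree zero. This gives isogenies
\[ h_\Lambda:\hsum_m\R\Gamma(Y,\gr^{m/e})\otimes_W\Lambda_m\to(C\hotimes_S\Lambda)_0, \]
natural in $\Lambda$, and equal to a fixed power $p^a$ when $s\Lambda=0$. For $\Lambda\subset S[1/p]$, the target is $\R\Gamma(Y,\Omega(\Lambda))^\wedge$. Now $\K_{E'}(X)$ is the homotopy fibre product of
\[ (C\hotimes_SR)_0\to\hsum_n\R\Gamma(Y,\gr^n/n\,\gr^n)\leftarrow\hsum_n\R\Gamma(Y,\calG^n/n\,\gr^n). \]
If we replace the left term by the source of $h_R$, the fibre product becomes $\hsum G^\beta$. The isogenies $(h_R,p^a,p^a)$ form a map from the second diagram to the first. This proves both assertions.

(2) Let $\calK_+$ be the kernel of the $\varphi$-equivariant projection $\calK\to\calG^0$, and let $K_+=\R\Gamma(Y,\calK_+)^\wedge$. The isogeny of (1) commutes with the projections to $G^0$, up to $p^a$. So the triangle $K_+\to\K_{E'}(X)\to G^0$ splits up to isogeny, and $K_+$ is isogenous to $\hsum_{\beta>0}G^\beta$. By Lemma \ref{lem:complete} (4), the torsion is dense in $H^i(K_+)$. It remains to show that $\varphi$ is an isogeny on $G^0$ and is killed by a power of $p$ on $K_+$.

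The first claim follows from Lemma \ref{lem:local} (2) for the pairs $(Y,E')$ and $(Y,E)$, since $\calG^0=\Omega'/\Omega_{\log}(-E)$. For the second, note that
\[ \varphi(\calK_+)\subset\varphi(\Omega(R_+))\subset\Omega(R'_+)\subset\Omega(sR)\subset\calK_+. \]
Under $h$, the inclusion $\Omega(R'_+)\subset\Omega(sR)$ induces the sum over $m\geq 1$ of multiplication by $\lfloor (m-1)/e\rfloor!/\lfloor m/pe\rfloor!$ on $\R\Gamma(Y,\gr^{m/e})$. The valuation of this integer grows linearly in $m$. By \eqref{eq:exponent}, all but finitely many of these maps vanish, and the others are killed by a power of $p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:split} and Corollary \ref{cor:reduction}, $X$ is good. By Lemma \ref{lem:rigid}, we get $H[1/p]=H^i_\rig(X)\oplus H^\nil[1/p]$, with $H^\nil\subset\overline{H_\tor}$. The module $\varphi(H)$ is complete, and $\varphi(H)[1/p]=H^i_\rig(X)$ is finite dimensional. So $L=\varphi(H)/\varphi(H)_\tor$ is finite free by Lemma \ref{lem:complete} (2). The surjection $H\to L$ kills $\overline{H_\tor}$, as $L$ is torsion free and separated. Its kernel is the saturation of $H^\nil$, which lies in $\overline{H_\tor}$. Hence the kernel is $\overline{H_\tor}$, which proves (1) and (2). Part (3) follows from Lemma \ref{lem:complete} (2) and (3).
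\end{proof}

\subsection{Isolated hypersurface singularities}\label{ss:isolated}

Let $X$ be projective of pure dimension $N-1\geq 1$, with isolated hypersurface singularities. Each singular point $x$ has a neighbourhood $U=\{f=0\}$ in a smooth affine $N$-fold $M$, with $U-\{x\}$ smooth.

\begin{definition}\label{def:res}
An {\em embedded resolution} at $x$ is a composite $\pi:Y\to M$ of blowups such that $\pi^{-1}U$ has snc support. Each centre must be smooth, lie over $x$, and have normal crossings with the exceptional divisor of the preceding blowups.
\end{definition}

These exist for $N\leq 3$ \cite{CJS}. Fix one, and write $\pi^{-1}U=\sum a_iE_i$. Let $E'=\sum_{i\in I}E_i$ be the reduced fibre over $x$. The remaining components of $E$ are disjoint and have multiplicity one. Put $E_i^\circ=E_i-\bigcup_{j\neq i}E_j$. We apply \S\ref{ss:snc} to $\pi^{-1}U$ and $E'$. After replacing $P$ by the $\mathbf{G}_m$-torsor of trivialisations of $\calO(\sum a_i\widetilde E_i)$, we may assume that $f$ lifts to a global equation of $\sum a_i\widetilde E_i$, also called $f$.

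\begin{lemma}\label{lem:concentration}
The torsion of $H^i_\crys(X/W)$ has finite length for $i\neq N$. For all $i$, the restriction $H^i_\crys(X/W)^\nil\to\bigoplus_xH^i_\crys(U/W)^\nil$ is an isogeny.
\end{lemma}

\begin{proof}
For $j\geq N$, the complex $\wedge^jL_{X/k}[-j]$ is supported at the singular points. Near $x$ it is the Koszul complex $(\Omega^*_M|_U,\,df\wedge)$, as in \cite[\S2]{BhTorsion}. Since $U$ has depth $N-1$, its cohomology lies in degrees $N-1$ and $N$. By Theorem \ref{thm:known} (1), $H^i_\crys(X/k)$ is finite dimensional in all other degrees. So $H^{N+1}_\crys(X/W)$ is finitely generated, and $H^i_\crys(X/W)[p]$ is finite dimensional for $i\neq N,N+1$. A torsion module with finite dimensional socle and no divisible part has finite length, so the first claim follows from Lemma \ref{lem:complete} (1).

By Mayer--Vietoris, the cone of $\K(X)\to\bigoplus_x\K(U)$ is built from the cohomology of smooth schemes, so $\varphi$ is an isogeny on it. Since $X$ and the $U$ are good, the second claim follows.
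\end{proof}

\begin{lemma}\label{lem:triangle}
There is a $\varphi$-equivariant exact triangle
\[ \K_{E'}(\pi^{-1}U)\to\K(U)\to(W\langle t\rangle/t)^\wedge=W\oplus\hsum_{n\geq 1}W/n. \]
Its boundary map is the composite of the maps $W/n\to\R\Gamma(Y,\gr^n/\calG^n)$ given by $f^n$ with the boundary map of Proposition \ref{prop:split} (1).
\end{lemma}

\begin{proof}
Let $\calE$ be a flat quasi-coherent crystal on $M$. Write $\R\Gamma(M,x;\calE)$ for its cohomology relative to $x$, and $\R\Gamma(Y,E';\calE)$ for the cohomology of its pullback relative to the diagram of closed strata of $E'$. The latter is computed by $\Omega'\otimes\calE$. We claim that pullback identifies these two complexes.

We treat one blowup $\rho$ at a time. The question is local on its target, so we may lift $\rho$ to the blowup of a coordinate subspace over $W$. By the projection formula, it suffices to check the assertion for each sheaf $\Omega^q(\log E')(-E')$. For the first blowup, this is the blowup formula for differential forms. Later centres lie in the exceptional divisor. If the centre is a stratum, of codimension $c$ and with exceptional divisor $F$, then $\rho$ is log \'etale and the claim is $\R\rho_*\calO((c-1)F)=\calO$. In general, the centre is cut out in a stratum by further coordinates $z_1,\dots,z_m$. Restriction to $\{z_1=0\}$, and to its strict transform, has as kernel the sheaf for the boundary enlarged by that divisor. So the claim follows by induction on $m$.

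Now let $\calE=\calO\langle t\rangle$, with $\nabla t=df$. The complex of crystals $t-f:\calE\to\calE$ resolves the divided power envelope of $U$, and its fibre at $x$ is $W\langle t\rangle/t$. This gives the triangle. The complex is pulled back along $f:(M,x)\to(\A^1,0)$, and the lift $f:P\to\widehat\A^1$ sends $\widetilde E'$ to $0$. Hence $t^n/n!$ pulls back to $f^n/n!$ on the strata of $E'$, which gives the boundary map.
\end{proof}

The vanishing cycles of $f$ at $x$ lie in degree $N-1$, by perversity \cite[\S4]{Illusie}. Let $a_i'$ be the prime-to-$p$ part of $a_i$. The tame form of A'Campo's formula \cite[Theorem 2.6.2]{Nicaise} says that the alternating product of the characteristic polynomials of a generator of tame inertia on the tame nearby cycles at $x$ is $\prod_{i\in I}(T^{a_i'}-1)^{\chi(E_i^\circ)}$. So the eigenvalues on the tame vanishing cycles are roots of unity whose order $m$ divides $e$ and is prime to $p$. Each root of order $m$ has multiplicity
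\begin{equation}\label{eq:acampo}
\mu_m=(-1)^{N-1}\Big(\sum_{i\in I,\ m\mid a_i}\chi(E_i^\circ)-\delta_{m,1}\Big).
\end{equation}
The same numbers govern the torsion.

\begin{proposition}\label{prop:length}
The module $H^N_\crys(U/W)^\nil$ is isogenous to $\hsum_{\beta>0}H^N(G^\beta)$. The modules $H^N(G^\beta)$ have finite length and a bounded number of generators. Their length is bounded for $v(\beta)<0$. If $\beta$ has denominator $m$ prime to $p$, then
\[ \mathrm{length}\,H^N(G^\beta)=\mu_m\,v(\beta)+O(1). \]
\end{proposition}

\begin{proof}
For $\beta>0$, let $E_\beta$ be the sum of the $E_i$ with $i\in I$ and $a_i\beta\in\Z$. We claim that
\[ \calG^\beta\simeq\Omega_{\log}(-\lceil\beta\,\pi^{-1}U\rceil)/\Omega_{\log}(-\lceil\beta\,\pi^{-1}U\rceil-E_\beta). \]
For $\beta\notin\Z$ this is the definition. For $\beta=n$, the complex $\calG^n$ maps onto $n$ times the right side, which is $p$-torsion free. The kernel lives on the strict transform of $U$, say $x_0=0$ locally. There it has the form $A\oplus(n\,d\log x_0\wedge A)$, where $A$ consists of the forms in $f^n\Omega_{\log}(-E')/f^n\Omega_{\log}(-E)$ not involving $d\log x_0$. The component of the differential from the first summand to the second is multiplication by $n\,d\log x_0$. So the kernel is acyclic, and the claim follows.

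By Lemma \ref{lem:local} (1), $G^\beta[1]$ is an iterated extension of perfect $W/(a_i\beta)$-complexes, one for each $E_i\subset E_\beta$. When $p\mid a_i\beta$, the reduction modulo $p$ of the $i^{\mathrm{th}}$ one is the log de Rham cohomology of a line bundle with connection on the projective variety $E_i$. Only finitely many line bundles occur, since $\pi^{-1}U$ is principal. So the groups $H^j(G^\beta)$ have finite length and a bounded number of generators. By Riemann--Roch, the Euler characteristic of this log de Rham cohomology is the top Chern number of the log tangent bundle, which is $\chi(E_i^\circ)$. Therefore
\begin{equation}\label{eq:euler}
\sum_j(-1)^j\,\mathrm{length}\,H^j(G^\beta)=-\sum_{E_i\subset E_\beta}\chi(E_i^\circ)\,v(a_i\beta).
\end{equation}

Frobenius is zero on the summand $\hsum W/n$ in Lemma \ref{lem:triangle}. That lemma and Proposition \ref{prop:split} show that $H^j_\crys(U/W)^\nil$ is isogenous to $\hsum_{\beta>0}H^j(G^\beta)$ for $j\geq 2$. By Lemma \ref{lem:concentration} and Theorem A, $H^j_\crys(U/W)^\nil$ is killed by a power of $p$ for $j\neq N$. Hence $H^j(G^\beta)$ has bounded length for $j\neq 1,N$, and the boundary map $\hsum_{n\geq 1}W/n\to\hsum_{\beta>0}H^1(G^\beta)$ is an isogeny. This map is diagonal, so $H^1(G^\beta)$ has length $v(\beta)+O(1)$ for $\beta\in\Z$, and bounded length otherwise. Now compare \eqref{eq:euler} with \eqref{eq:acampo}.
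\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A and Lemma \ref{lem:concentration}, conditions (1) and (2) are both equivalent to $H^N_\crys(U/W)^\nil$ being killed by a power of $p$ for every $x$. By Proposition \ref{prop:length}, this holds exactly when the lengths of the $H^N(G^\beta)$ are bounded. Positive rational numbers with a given denominator $m$ prime to $p$ have unbounded valuation. So the lengths are bounded exactly when all the $\mu_m$ vanish.
\end{proof}

\begin{example}
Suppose that $x$ has multiplicity $d\geq 2$ and smooth projective tangent cone. One blowup is an embedded resolution, and $\chi(E_1^\circ)=(1-(1-d)^N)/d$. The tame vanishing cycles have dimension $|d'\chi(E_1^\circ)-1|$, where $d'$ is the prime-to-$p$ part of $d$. This is zero only if $d=p=2$ and $N$ is odd. In every other case $H^N_\crys(X/W)[1/p]$ is infinite dimensional. So the conical examples of \cite{BhTorsion} remain infinite after inverting $p$, and they need no bound on the degree.
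\end{example}

\begin{example}
Let $X$ be a projective curve whose only singularity is $y^a=x^b$, with $a,b\geq 2$ coprime. The toric resolution shows that the tame vanishing cycles have dimension $(a'-1)(b'-1)$. So the rational crystalline cohomology of $X$ is its rigid cohomology if $a$ or $b$ is a power of $p$, and is infinite dimensional otherwise.
\end{example}

Our reduction to divisors uses the lci hypothesis at every step, and we leave the general case open.

\begin{question}
Is $H^i_\crys(X/W)$ finitely generated modulo the closure of its torsion for every proper $k$-scheme $X$?
\end{question}

\end{document}
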